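\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=26mm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}_{K,N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

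\title{Nonlinear monotonicity and sharp comparison of transportation costs between heat distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monotonicity theorem of Kuwada and Sturm is strengthened, under the same curvature-dimension condition, to a nonlinear one. Combined with Ehrhard's inequality, this yields a sharp bound for the masses that two heat distributions give to two distant sets. It follows that the spaceform maximizes the transportation cost for $1_{\{d>a\}}$ for every $a\ge0$, the total variation being the case $a=0$. In particular, we determine the optimal $L^\infty$-Wasserstein contraction and the best constant in the $L^1$-gradient estimate in every dimension. We also show that the comparison with the spaceform does not extend to all nondecreasing costs: in dimension at least three, it does so if and only if the curvature bound is zero.
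\end{abstract}

\noindent\textbf{Keywords:} transportation cost, coupling by reflection, curvature-dimension condition, Ehrhard inequality, Wasserstein contraction

\section{Introduction}

A lower Ricci curvature bound limits how far two heat distributions can move apart, and optimal transport measures this effect. For a cost function $c$ on $M\times M$ and probability measures $\mu,\nu$ on $M$, let
\[
\T_c(\mu,\nu):=\inf_\pi\int_{M\times M}c\,d\pi ,
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. The Wasserstein distances are $W_p=\T_{d^p}^{1/p}$ and $W_\infty=\inf_\pi\|d\|_{L^\infty(\pi)}$. By von Renesse and Sturm \cite{vRS}, $\Ric\ge K$ is equivalent to
\begin{equation}\label{eq:W}
W_p(\mu_t,\nu_t)\le \e^{-Kt}W_p(\mu_0,\nu_0)
\end{equation}
for all heat distributions $\mu_t,\nu_t$. This estimate does not involve the dimension. Using the coupling by reflection of Kendall and Cranston \cite{Ke,Cr}, Kuwada and Sturm \cite[Theorem 2.3]{KS} proved under a lower curvature bound $K$ and an upper dimension bound $N$ that
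\begin{equation}\label{eq:KS}
s\mapsto\T_{\ph_{t-s}(d)}(\mu_s,\nu_s)\quad\text{is nonincreasing on }[0,t].
\end{equation}
Here $\ph_t(r)$ is the total variation distance at time $t$ between heat distributions started at distance $r$ in the $N$-dimensional spaceform $\MM$ of Ricci curvature $K$. Consequently the spaceform maximizes the total variation, which is the transportation cost for $1_{\{d>0\}}$.

Write $\mu^x_t$ for the heat distribution started at $x$. For the Laplace--Beltrami operator, our results contain the following.

\begin{Thm}\label{th:intro}
Let $M$ be a complete Riemannian manifold with $2\le\dim M\le N\in\N$ and $\Ric\ge K$. Let $x,y\in M$ and $\tilde x,\tilde y\in\MM$ satisfy $d(x,y)=d(\tilde x,\tilde y)$. Then, for $t>0$,
\begin{equation}\label{eq:comp}
\T_{c(d)}(\mu^x_t,\mu^y_t)\le\T_{c(d)}(\mu^{\tilde x}_t,\mu^{\tilde y}_t)
\end{equation}
holds with $c=1_{(a,\infty)}$ for every $a\ge0$. In particular,
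$W_\infty(\mu^x_t,\mu^y_t)\le W_\infty(\mu^{\tilde x}_t,\mu^{\tilde y}_t)$.
\end{Thm}

The right hand sides will be computed from a one-dimensional diffusion; the last one is its median. As a result, $\e^{-Kt}$ in \eqref{eq:W} and in the gradient estimate $|\nabla P_tf|\le\e^{-Kt}P_t|\nabla f|$ can be replaced by a constant $\kappa_t$ that depends on $N$. It is strictly smaller whenever $K\ne0$ and $N<\infty$. It is optimal at every time, both for $W_\infty$ and for the gradient estimate. For instance, when $N=3$ and $K=-2$, the factor $\e^{2t}$ becomes $1+\sqrt{\pi t}\,\e^t\operatorname{erf}(\sqrt t)$.

Theorem~\ref{th:intro} comes from two results, which we prove in the full generality of \cite{KS}. The first, Theorem~\ref{th:mono}, is a nonlinear monotonicity whose linearization is \eqref{eq:KS}. The second, Theorem~\ref{th:sets}, bounds $\mu^x_t(A)$ and $\mu^y_t(B)$ jointly in terms of $d(x,y)$ and $d(A,B)$. To obtain it we show that the best such bound, viewed as a function of $d(A,B)$, is a subsolution of a forward Kolmogorov equation. The first result supplies its boundary value at $d(A,B)=0$.

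It is natural to ask whether \eqref{eq:comp} holds for every nondecreasing $c$. Theorem~\ref{th:all} shows that it does when $K=0$. It fails when $K>0$, and when $K<0$ and $N\ge3$, even under a lower bound on the sectional curvature. We do not decide this question for $K<0$, $N=2$. Nor do we decide \eqref{eq:comp} for the particular costs $d^p$, $1<p<\infty$, when $K\neq0$.

We now describe the closest earlier work. For $N=\infty$, Theorem~\ref{th:sets} is the combination of the isoperimetric and reverse isoperimetric inequalities of Bakry and Ledoux \cite{BL}. Bakry, Gentil and Ledoux \cite[Section 3]{BGL} combined them in this way to obtain their isoperimetric Harnack inequality, which amounts to \eqref{eq:W} with $p=\infty$. See Koirala \cite{Ko} for dimension-free versions along the Ricci flow. When $K=0$ our bounds do not depend on $N$, so the content of this paper lies in the case $K\ne0$, $N<\infty$. Wasserstein estimates involving the dimension are given in \cite{Wa,Ku3,EKS,BGGK}. To our knowledge, the optimal $W_\infty$ bound has not been found before. As for methods, we use the two-point maximum principle as in Andrews and Clutterbuck \cite{AC}. We apply it after the change of unknown that Borell \cite{Bo} used to prove Ehrhard's inequality \cite{Eh}.

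Section~\ref{sec:frame} contains the precise statements, and Sections~\ref{sec:mono} and~\ref{sec:sets} prove the two main theorems. Section~\ref{sec:cost} derives \eqref{eq:KS} and Theorem~\ref{th:intro} from them. Section~\ref{sec:grad} treats gradient estimates, and Section~\ref{sec:all} treats general nondecreasing costs.

\section{Framework and the main results}\label{sec:frame}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $m\ge2$ with distance $d$. Let $Z$ be a $C^1$ vector field, not necessarily a gradient, and let $P_t$ be the diffusion semigroup of $\cL=\Delta+Z$. For a probability measure $\mu$ put $\mu_t=P_t^*\mu$, and put $\mu^x_t=P_t^*\delta_x$. The standing hypothesis is that of \cite{KS}.

\begin{Ass}\label{ass}
For some $K\in\R$ and $N\in[m,\infty]$ and all $v\in TM$,
\[
\Ric(v,v)-\langle\nabla_vZ,v\rangle-\frac{\langle Z,v\rangle^2}{N-m}\ge K|v|^2 .
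\]
The fraction is omitted if $N=\infty$ or $N=m$, and $N=m$ requires $Z\equiv0$.
\end{Ass}

Put $\bar K=K/(N-1)$, which is $0$ if $N=\infty$. Let $s_{\bar K}$ solve $s''+\bar Ks=0$, $s(0)=0$, $s'(0)=1$, and let $c_{\bar K}=s_{\bar K}'$. Set $\bar R=\pi/\sqrt{\bar K}$ if $\bar K>0$ and $\bar R=\infty$ otherwise; in the latter case $[0,\bar R]$ means $[0,\infty)$. Under Assumption~\ref{ass}, $P_t1=1$ and $\diam M\le\bar R$ (see \cite{KS,Ku2}). The comparison process $\rho_r$ of \cite{KS} is defined by
\[
d\rho_r=2\sqrt2\,d\beta+\Psi(\rho_r)\,dt,\qquad\rho_r(0)=r,\qquad
\Psi(r):=-2K\frac{s_{\bar K}(r/2)}{c_{\bar K}(r/2)},
\]
where $\beta$ is a standard Brownian motion. It lives on $(-\bar R,\bar R)$, finite endpoints being entrance boundaries, and it is not stopped at $0$. Its generator is $\cA=4\partial_r^2+\Psi\partial_r$. From
\begin{equation}\label{eq:Psi}
\Psi'(r)=-K\,c_{\bar K}(r/2)^{-2}
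\end{equation}
we see that $\Psi$ is concave on $[0,\bar R)$ and that $\Psi'\le|K|$. Hence $r\mapsto\rho_r(t)$ is nondecreasing and $\e^{|K|t}$-Lipschitz.

A \emph{modulus} is a nondecreasing function $\omega:[0,\bar R]\to[0,1]$ with $\omega(0)=0$. We extend it to an odd function and put $Q_t\omega(r)=\E[\omega(\rho_r(t))]$, which is again a modulus. By the reflection principle, the cost function in \eqref{eq:KS} is $\ph_t=Q_t1_{(0,\infty)}$. Thus $\ph_t(r)=2\P[\rho_r(t)\ge0]-1$ for $t>0$.

\begin{Rem}\label{rem:model}
Let $N\in\N$ and let $\tilde x,\tilde y\in\MM$ be at distance $r$. Let $h$ be the signed distance from a totally geodesic hypersurface whose reflection exchanges them, with $h(\tilde x)=r/2$. Then $|\nabla h|=1$ and $\Delta h=\Psi(2h)/2$. So $2h$ under $\mu^{\tilde x}_t$ and $-2h$ under $\mu^{\tilde y}_t$ both have the law of $\rho_r(t)$.
\end{Rem}

Let $\Phi$ be the standard normal distribution function and $\chi=2\Phi-1$. Define
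\[
F(u,v)=\Phi\Big(\frac{\Phi^{-1}(u)+\Phi^{-1}(v)}2\Big),\qquad
D(u,v)=\chi\Big(\frac{|\Phi^{-1}(u)-\Phi^{-1}(v)|}2\Big).
\]
We consider $D$ on $(0,1)^2$. We consider $F$ on $[0,1]^2$, with $F(u,v)=0$ if $uv=0$; it is nondecreasing and lower semicontinuous. Among intervals of a given length the centered one has the largest Gaussian measure, and therefore
\begin{equation}\label{eq:FD}
|u-v|\le D(u,v),\qquad u+v-1\le(2F(u,v)-1)_+ .
\end{equation}

For a modulus $\omega$, let $\sF_\omega$ be the set of Lipschitz functions $f$ on $M$ that take values in a compact subset of $(0,1)$ and satisfy $D(f(x),f(y))\le\omega(d(x,y))$ for all $x,y$. In analogy with the Kantorovich--Rubinstein formula, define
\[
\mathcal G_\omega(\mu,\nu):=\sup_{f\in\sF_\omega}D\Big(\int f\,d\mu,\int f\,d\nu\Big).
\]

\begin{Thm}\label{th:mono}
Under Assumption~\ref{ass}, $P_t\sF_\omega\subset\sF_{Q_t\omega}$ for every modulus $\omega$ and $t\ge0$. Consequently, for all probability measures $\mu,\nu$, the function $s\mapsto\mathcal G_{Q_{t-s}\omega}(\mu_s,\nu_s)$ is nonincreasing on $[0,t]$.
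\end{Thm}

We will recover \eqref{eq:KS} by applying this to functions close to $1/2$. The second main theorem needs the full nonlinear statement.

\begin{Thm}\label{th:sets}
Under Assumption~\ref{ass}, for all $x,y\in M$, $t>0$ and all disjoint nonempty Borel sets $A,B\subset M$,
\begin{equation}\label{eq:sets}
F\big(\mu^x_t(A),\mu^y_t(B)\big)\le\P\big[\rho_{d(x,y)}(t)\ge d(A,B)\big].
\end{equation}
\end{Thm}

By Remark~\ref{rem:model}, equality holds on $\MM$ for $A=\{h>a/2\}$ and $B=\{h<-a/2\}$, for all values of $t$, $d(x,y)$ and $a\in[0,\bar R)$. To state the consequences for optimal transport, let $\med_t(r)$ be the median of $\rho_r(t)$ and put
\[
\ph_{t,a}(r):=\big(2\P[\rho_r(t)\ge a]-1\big)_+ ,\qquad\text{so that }\ph_{t,0}=\ph_t .
\]

\begin{Cor}\label{cor:cost}
Under Assumption~\ref{ass}, for all probability measures $\mu,\nu$, $t>0$ and $a\ge0$,
\[
\T_{1_{\{d>a\}}}(\mu_t,\nu_t)\le\T_{\ph_{t,a}(d)}(\mu,\nu),\qquad
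W_\infty(\mu_t,\nu_t)\le\med_t\big(W_\infty(\mu,\nu)\big),
\]
where $\med_t(\infty)=\infty$. Both are equalities when $\mu,\nu$ are Dirac measures on $\MM$.
\end{Cor}

The last theorem concerns the extension of \eqref{eq:comp} to all nondecreasing costs.

\begin{Thm}\label{th:all}
Let $N\ge2$ be an integer.
\begin{enumerate}
\item If Assumption~\ref{ass} holds with $K=0$, then \eqref{eq:comp} holds for every bounded continuous nondecreasing $c$.
\item Let $K>0$, or let $K<0$ and $N\ge3$. Then there are a complete $N$-dimensional manifold of sectional curvature at least $K/(N-1)$, points $x,y$, a time $t$ and a bounded Lipschitz nondecreasing $c$ for which \eqref{eq:comp} fails, with $Z\equiv0$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{rem:diam}
In proving Theorems~\ref{th:mono} and~\ref{th:sets} we may assume $\diam M<\bar R$ whenever $\bar R<\infty$. Indeed, for $\theta<1$ the triple $(M,\theta^2g,\theta^{-2}Z)$ then satisfies Assumption~\ref{ass} with the same $K,N$. Its distance is $\theta d$ and its semigroup is $P_{t/\theta^2}$. One can let $\theta\uparrow1$ because the law of $\rho_r(t)$ has no atoms and is weakly continuous in $(t,r)\in(0,\infty)\times[0,\bar R]$. (In Theorem~\ref{th:mono} only Lipschitz moduli are needed, as the proof shows.)
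\end{Rem}

\section{Proof of Theorem~\ref{th:mono}}\label{sec:mono}

We start with the analytic form of the coupling by reflection. The computation is that of \cite[Lemma 3.4]{KS}; see also \cite{AC}.

\begin{Lem}\label{lem:two}
Let $0<r=d(x,y)<\bar R$. Let $v_1,v_2,\psi$ be of class $C^2$ near $x,y,r$ respectively, with $\psi$ nondecreasing. If $v_1(x')+v_2(y')-\psi(d(x',y'))$ has a local maximum at $(x,y)$, then
\[
|\nabla v_1(x)|=|\nabla v_2(y)|=\psi'(r),\qquad\cL v_1(x)+\cL v_2(y)\le\cA\psi(r).
\]
\end{Lem}

\begin{proof}
Let $\gamma:[-r/2,r/2]\to M$ be a minimal geodesic from $x$ to $y$, with a parallel orthonormal frame $e_1,\dots,e_m=\dot\gamma$. Since $\psi$ is nondecreasing, the maximum persists if $d(x',y')$ is replaced by the length of a variation of $\gamma$ joining $x'$ to $y'$. So the cut locus plays no role. The first variation gives $\nabla v_1(x)=-\psi'(r)e_m$ and $\nabla v_2(y)=\psi'(r)e_m$. Prolonging $\gamma$ equally at both ends gives $\nabla^2v_1(e_m,e_m)+\nabla^2v_2(e_m,e_m)\le4\psi''(r)$.

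Let $j(s)=c_{\bar K}(s)/c_{\bar K}(r/2)$. We add the second variations along $\exp_{\gamma(s)}(\ep j(s)e_i)$ for $i<m$, and we write the drift term as $\psi'(r)[j^2\langle Z,\dot\gamma\rangle]_{-r/2}^{r/2}$. This bounds $\cL v_1(x)+\cL v_2(y)-4\psi''(r)$ by $\psi'(r)$ times
\[
\int_{-r/2}^{r/2}\Big((m-1)j'^2+2jj'\langle Z,\dot\gamma\rangle
-j^2\big(\Ric(\dot\gamma,\dot\gamma)-\langle\nabla_{\dot\gamma}Z,\dot\gamma\rangle\big)\Big)ds .
\]
If $N=\infty$, then $j\equiv1$ and the integral is at most $-Kr=\Psi(r)$. If $m<N<\infty$, use $2jj'\langle Z,\dot\gamma\rangle\le(N-m)j'^2+j^2\langle Z,\dot\gamma\rangle^2/(N-m)$. In this case, and also if $N=m$, the integral is at most
$\int((N-1)j'^2-Kj^2)\,ds=(N-1)[jj']_{-r/2}^{r/2}=\Psi(r)$.
\end{proof}

In the next statement a prime denotes the derivative in $r$.

\begin{Prop}\label{prop:max}
Let $f_1,f_2$ be continuous functions on $M$ with values in a compact subset of $(0,1)$ and with $f_1+f_2\le1$. Put $w_i(t,\cdot)=\Phi^{-1}(P_tf_i)$. Let $U(t,r)$ be continuous and bounded below on $[0,T]\times[0,\bar R)$, and smooth for $t>0$ with $U'$ nonnegative and bounded. Suppose that for $t>0$
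\begin{align}
\partial_tU+4UU'^2&\ge\cA U&&\text{if }r>0,\label{eq:U1}\\
\partial_tU+4UU'^2&\ge0&&\text{if }r=0\text{ and }U(t,0)<0.\label{eq:U2}
\end{align}
If the inequality $w_1(t,x)+w_2(t,y)\le2U(t,d(x,y))$ holds on $M\times M$ for $t=0$, then it holds for all $t\le T$.
\end{Prop}

\begin{proof}
The functions $w_i$ are bounded and continuous. For $t>0$ they are classical solutions of
\[
\partial_tw_i=\cL w_i-w_i|\nabla w_i|^2 .
\]
Moreover $w_1(t,x)+w_2(t,x)\le0$. Fix $o\in M$ and let $V=\log(1+d(o,\cdot)^2)$. The Laplacian comparison theorem under Assumption~\ref{ass} gives $\cL d(o,\cdot)\le C(1+d(o,\cdot))$ outside a neighborhood of $o$, in Calabi's barrier sense. Hence at each point $V$ is touched from above by a $C^2$ function $\tilde V$ with $|\nabla\tilde V|\le1$ and $\cL\tilde V\le C'$ at that point.

Suppose the conclusion fails. Then there is $\eta>0$ such that, for all small $\ep>0$,
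\[
w_1(t,x)+w_2(t,y)-2U(t,d(x,y))-\ep V(x)-\ep V(y)-\eta t
\]
attains a positive maximum at some $(t,x,y)$ with $t>0$. At this point
\begin{equation}\label{eq:atmax}
w_1+w_2>2U,\qquad\partial_t(w_1+w_2)\ge2\partial_tU+\eta .
\end{equation}
Put $v_i=w_i-\ep\tilde V$, using the functions $\tilde V$ attached to $x$ and to $y$. The terms $O(\ep)$ below are uniform, because $w_i$ and $U'$ are bounded.

If $x\ne y$, Lemma~\ref{lem:two} gives $|\nabla w_i|=2U'+O(\ep)$ and
\[
\partial_t(w_1+w_2)\le2\cA U-4(w_1+w_2)U'^2+O(\ep)\le2\cA U-8UU'^2+O(\ep).
\]
If $x=y$, then $2U<w_1+w_2\le0$. Moving one point at a time gives $|\nabla v_i|\le2U'$. Moving along the diagonal gives $\nabla v_1=-\nabla v_2$ and $\cL(v_1+v_2)\le0$. Hence
\[
\partial_t(w_1+w_2)\le-(w_1+w_2)|\nabla v_1|^2+O(\ep)\le-8UU'^2+O(\ep).
\]
By \eqref{eq:U1} and \eqref{eq:U2}, in both cases $\partial_t(w_1+w_2)\le2\partial_tU+O(\ep)$. This contradicts \eqref{eq:atmax} for small $\ep$.
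\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mono}]
Let $f\in\sF_\omega$. By the reflection principle, $Q_t\omega(r)$ is the expectation of $\omega(\rho_r(t))$ on the event that $\rho_r$ has not hit $0$. So $Q_t$ preserves the order of moduli, and we may replace $\omega(r)$ by $\sup\{D(f(x),f(y)):d(x,y)\le r\}$. This modulus is bounded away from $1$. It is Lipschitz, because $\Phi^{-1}\circ f$ is Lipschitz and $M$ is geodesic.

Put $U(t,r)=\chi^{-1}(Q_t\omega(r))\ge0$. Then $U'$ is nonnegative and bounded on bounded time intervals. Since $\chi(U)$ solves $\partial_tu=\cA u$, \eqref{eq:U1} holds with equality, and \eqref{eq:U2} is void. Proposition~\ref{prop:max} with $f_1=f$ and $f_2=1-f$ gives $D(P_tf(x),P_tf(y))\le Q_t\omega(d(x,y))$. By \eqref{eq:FD}, $P_tf$ is Lipschitz, so it belongs to $\sF_{Q_t\omega}$.

For $s_1\le s_2\le t$, it follows that $P_{s_2-s_1}$ maps $\sF_{Q_{t-s_2}\omega}$ into $\sF_{Q_{t-s_1}\omega}$. This gives the monotonicity.
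\end{proof}

Take $\omega=1_{(0,\infty)}$, which imposes no constraint on $f$. We get $F(P_tf(x),1-P_tf(y))\le(1+\ph_t(d(x,y)))/2$. By approximation in $L^1(\mu^x_t+\mu^y_t)$ and lower semicontinuity, this extends to all Borel $f:M\to[0,1]$. In particular,
\begin{equation}\label{eq:zero}
F\big(\mu^x_t(A),\mu^y_t(B)\big)\le\P[\rho_{d(x,y)}(t)\ge0]\qquad\text{whenever }A\cap B=\emptyset .
\end{equation}

\section{Proof of Theorem~\ref{th:sets}}\label{sec:sets}

One would like to apply Proposition~\ref{prop:max} to $U=\Phi^{-1}(\P[\rho_r(t)\ge a])$, but the condition \eqref{eq:U2} is not available for this function. We use the proposition only for an estimate that is accurate for a short time, obtained by replacing $\Psi$ with a tangent line.

\begin{Lem}\label{lem:lin}
Let $a>0$, let $b\in[0,\bar R)$ and put $\ell(r)=\Psi(b)+\Psi'(b)(r-b)$. Define $a_t$ and $\sigma_t\ge0$ by
\[
\frac{d}{dt}a_t=-\ell(a_t),\quad a_0=a,\qquad\frac d{dt}\sigma_t^2=8-2\Psi'(b)\sigma_t^2,\quad\sigma_0=0 .
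\]
If $A,B$ are Borel sets with $d(A,B)\ge a$, then for all $x,y\in M$ and $t>0$,
\[
F\big(\mu^x_t(A),\mu^y_t(B)\big)\le\Phi\Big(\frac{d(x,y)-a_t}{\sigma_t}\Big).
\]
\end{Lem}

\begin{proof}
We may assume that $A$ and $B$ are nonempty. First solve the two equations with $\sigma_0>0$ and $a_0=a-2\eta$, where $0<\eta<a/2$. The function $U=(r-a_t)/\sigma_t$ satisfies $U''=0$ and $\partial_tU+4UU'^2=\ell U'$. Concavity gives $\ell\ge\Psi$ on $[0,\bar R)$, and in particular $\ell(0)\ge0$. So \eqref{eq:U1} and \eqref{eq:U2} hold.

Let $\phi=\min\{d(\cdot,A),a\}$ and
\[
f_1=\Phi\big(2(\eta-\phi)/\sigma_0\big),\qquad f_2=\Phi\big(2(\eta-a+\phi)/\sigma_0\big).
\]
Since $\phi$ is bounded and $1$-Lipschitz, Proposition~\ref{prop:max} applies and gives $F(P_tf_1(x),P_tf_2(y))\le\Phi(U(t,d(x,y)))$. Also $f_1\ge\Phi(2\eta/\sigma_0)1_A$ and $f_2\ge\Phi(2\eta/\sigma_0)1_B$. Let $\sigma_0\downarrow0$ and then $\eta\downarrow0$.
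\end{proof}

The short steps are composed by Ehrhard's inequality, in the form proved by Borell \cite{Bo}. If $\gamma_2$ is the standard Gaussian measure on $\R^2$ and $A_1,A_2,A_3$ are Borel sets with $\frac12(A_1+A_2)\subset A_3$, then
\begin{equation}\label{eq:Ehr}
F(\gamma_2(A_1),\gamma_2(A_2))\le\gamma_2(A_3).
\end{equation}
Fix $x_1,x_2\in M$ and put $r=d(x_1,x_2)$. For $t\ge0$ and $a\in\R$ let
\[
S_t(a):=\sup\big\{F(\mu^{x_1}_t(A),\mu^{x_2}_t(B)):A,B\text{ Borel},\ d(A,B)\ge a\big\},
\]
where the distance to the empty set is infinite. This function is nonincreasing in $a$ and equals $1$ for $a\le0$. Let $\xi$ be a standard normal variable.

\begin{Lem}\label{lem:step}
Let $0<a<\bar R$, and let $a_\tau,\sigma_\tau$ be as in Lemma~\ref{lem:lin} with $b=a$. Then, for $t\ge0$ and $\tau>0$,
\[
S_{t+\tau}(a)\le\E\big[S_t(a_\tau+\sigma_\tau\xi)\big].
\]
\end{Lem}

\begin{proof}
Let $d(A,B)\ge a$, $f_1=P_\tau1_A$ and $f_2=P_\tau1_B$. Define subsets of $\R^2$ by
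\begin{align*}
A_i&=\{(u,v):\Phi(v)<\mu^{x_i}_t(f_i>\Phi(u))\}\quad(i=1,2),\\
A_3&=\{(u,v):\Phi(v)\le S_t(a_\tau+\sigma_\tau u)\}.
\end{align*}
Their Gaussian measures are $\mu^{x_1}_{t+\tau}(A)$, $\mu^{x_2}_{t+\tau}(B)$ and $\E[S_t(a_\tau+\sigma_\tau\xi)]$. Let $(u_i,v_i)\in A_i$ for $i=1,2$. By Lemma~\ref{lem:lin}, the distance between $\{f_1>\Phi(u_1)\}$ and $\{f_2>\Phi(u_2)\}$ is at least $a_\tau+\sigma_\tau(u_1+u_2)/2$. The definition of $S_t$ therefore gives
\[
\Phi\Big(\frac{v_1+v_2}2\Big)\le S_t\Big(a_\tau+\sigma_\tau\frac{u_1+u_2}2\Big).
\]
Thus $\frac12(A_1+A_2)\subset A_3$, and \eqref{eq:Ehr} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
The case $d(A,B)=0$ is \eqref{eq:zero}. It remains to show that $S_T(a)\le\P[\rho_r(T)\ge a]$ for $a,T>0$.

Start the comparison process $\rho$ from a smooth density with compact support in $(r,\bar R)$, and put $G_t(a)=\P[\rho(t)\ge a]$. This function is smooth on $[0,T]\times(-\bar R,\bar R)$. Integrating the forward Kolmogorov equation gives
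\begin{equation}\label{eq:fwd}
\partial_tG=4\partial_a^2G-\Psi(a)\partial_aG .
\end{equation}
For $a>0$ we have $S_0(a)\le1_{\{a\le r\}}\le G_0(a)$.

Fix $\eta>0$. We claim that there is a compact interval $I\subset(0,\bar R)$ such that
\begin{equation}\label{eq:out}
S_t(a)\le G_t(a)+\eta\qquad\text{for }a\in(0,\infty)\setminus I,\ 0\le t\le T.
\end{equation}
For small $a$, this follows from the bound $S_t(a)\le G_t(0)$, given by \eqref{eq:zero}, and the continuity of $G$. If $\bar R<\infty$, then $S_t(a)=0$ for $a>\diam M$, and $\diam M<\bar R$ by Remark~\ref{rem:diam}. If $\bar R=\infty$, Lemma~\ref{lem:lin} with $b=0$ gives $S_t(a)\le\Phi((r-\e^{Kt}a)/\sigma_t)$, which tends to $0$ as $a\to\infty$, uniformly in $t\in(0,T]$. This proves the claim.

With $b=a$ we have $a_\tau=a-\Psi(a)\tau+O(\tau^2)$ and $\sigma_\tau^2=8\tau+O(\tau^2)$, uniformly in $a\in I$. By Taylor's formula, the Gaussian tail bound and \eqref{eq:fwd},
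\begin{equation}\label{eq:cons}
\E[G_t(a_\tau+\sigma_\tau\xi)]+\P[a_\tau+\sigma_\tau\xi\le0]=G_{t+\tau}(a)+o(\tau),
\end{equation}
uniformly in $a\in I$ and $t\in[0,T-\tau]$. Let $\tau=T/n$ and
\[
e_k=\max\Big\{\eta,\ \sup_{a>0}\big(S_{k\tau}(a)-G_{k\tau}(a)\big)\Big\}.
\]
Then $e_0=\eta$. Lemma~\ref{lem:step}, \eqref{eq:out} and \eqref{eq:cons} give $e_{k+1}\le e_k+o(\tau)$, uniformly in $k<n$. Letting $n\to\infty$ and then $\eta\downarrow0$, we obtain $S_T\le G_T$ on $(0,\infty)$. Finally, let the initial law of $\rho$ tend to $\delta_r$.
\end{proof}

\section{Monotonicity and comparison of transportation costs}\label{sec:cost}

We first check that Theorem~\ref{th:mono} contains \eqref{eq:KS}. Let $u\ge0$. The cost $\ph_u(d)$ is a distance, and $\ph_u$ is Lipschitz if $u>0$ \cite[Section 4]{KS}. Hence $\T_{\ph_u(d)}(\mu_s,\nu_s)$ is the supremum of $\int P_sf\,d(\mu-\nu)$ over bounded Lipschitz $f$ with $|f(x)-f(y)|\le\ph_u(d(x,y))$. Fix such an $f$ and $\theta\in(0,1)$. Since $D(v,v')/|v-v'|\to1$ as $v,v'\to1/2$, the function $\frac12+\theta\ep f$ lies in $\sF_{\ep\ph_u}$ for small $\ep$. Theorem~\ref{th:mono} and \eqref{eq:FD} give $\theta|P_sf(x)-P_sf(y)|\le\ph_{u+s}(d(x,y))$. Letting $\theta\uparrow1$, we get $\T_{\ph_u(d)}(\mu_s,\nu_s)\le\T_{\ph_{u+s}(d)}(\mu,\nu)$, which is \eqref{eq:KS}.

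For the new costs we use Strassen's theorem \cite[Theorem 1.27]{Vi}. For probability measures $\mu,\nu$ on Polish spaces and an open subset $O$ of the product,
\begin{equation}\label{eq:Str}
\T_{1_O}(\mu,\nu)=\sup\{\mu(A)+\nu(B)-1:A,B\text{ Borel},\ A\times B\subset O\},
\end{equation}
and the infimum defining the left hand side is attained.

\begin{proof}[Proof of Corollary~\ref{cor:cost} and Theorem~\ref{th:intro}]
Let $A\times B\subset\{d>a\}$. By Theorem~\ref{th:sets} and \eqref{eq:FD},
\[
\mu^x_t(A)+\mu^y_t(B)-1\le\ph_{t,a}(d(x,y)).
\]
Integrate against a coupling of $\mu$ and $\nu$ and apply \eqref{eq:Str}. This gives the first inequality. The second follows because $\med_t$ is nondecreasing and $\ph_{t,a}(r)=0$ exactly when $a\ge\med_t(r)$.

On $\MM$, the sets $\{h>a/2\}$ and $\{h<-a/2\}$ of Remark~\ref{rem:model} show that $\T_{1_{\{d>a\}}}(\mu^{\tilde x}_t,\mu^{\tilde y}_t)\ge\ph_{t,a}(d(\tilde x,\tilde y))$. This proves both equalities, and Theorem~\ref{th:intro} follows.
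\end{proof}

\section{Gradient estimates}\label{sec:grad}

For $t>0$ let $\alpha_t=\ph_t'(0)$, let $\iota_t$ be the density of $\rho_0(t)/2$ at $0$, and put $\kappa_t=\alpha_t/\iota_t$. As $r,a\downarrow0$,
\begin{equation}\label{eq:taylor}
2\P[\rho_r(t)\ge a]-1=\alpha_tr-\iota_ta+o(r+a),\qquad\text{so that }\med_t'(0)=\kappa_t .
\end{equation}
The infinitesimal forms of Theorem~\ref{th:sets} are as follows.

\begin{Cor}\label{cor:grad}
Under Assumption~\ref{ass}, the following hold for $t>0$.
\begin{enumerate}
\item $W_p(\mu_t,\nu_t)\le\kappa_tW_p(\mu,\nu)$ for $1\le p\le\infty$.
\item $|\nabla P_tf|\le\kappa_tP_t|\nabla f|$ for $f\in C^1_b(M)$.
\item $|\nabla\Phi^{-1}(P_tf)|\le\sqrt{2\pi}\,\alpha_t$ for Borel $f:M\to[0,1]$ with $0<P_tf<1$.
\item $\Phi^{-1}(\mu^x_t(A^a))\ge\Phi^{-1}(\mu^x_t(A))+\sqrt{2\pi}\,\iota_ta$ for Borel $A$ and $a>0$, where $A^a=\{d(\cdot,A)\le a\}$.
\end{enumerate}
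If $N\in\N$, the constants in \textup{(i)} for $p=\infty$ and in \textup{(ii)--(iv)} are optimal on $\MM$ for every $t$.
\end{Cor}

\begin{proof}
Divide a minimal geodesic from $x$ to $y$ into $n$ equal parts. Corollary~\ref{cor:cost} gives $W_\infty(\mu^x_t,\mu^y_t)\le n\med_t(d(x,y)/n)$, and the right hand side tends to $\kappa_td(x,y)$. Integrating a measurable family of optimal couplings gives (i).

For (ii) we argue as in \cite{Ku1}. With $\delta=\kappa_td(x,y)$, an optimal coupling gives
\[
|P_tf(x)-P_tf(y)|\le\delta\int\sup_{d(z,z')\le\delta}|\nabla f|(z')\,\mu^x_t(dz),
\]
and we let $y\to x$. For (iii), let $y\to x$ in $D(P_tf(x),P_tf(y))\le\ph_t(d(x,y))$. Theorem~\ref{th:sets} with $x=y$ and $B=M\setminus A^a$, together with \eqref{eq:taylor}, gives (iv) up to an error $o(a)$ independent of $A$. Applying it $n$ times with $a/n$ in place of $a$ and letting $n\to\infty$ removes the error.

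On $\MM$ take $A=\{h\le0\}$ and a point $x$ with $h(x)=0$. Then $\mu^x_t(A^a)=\frac12+\iota_ta+o(a)$ and $|\nabla P_t1_A|(x)=\alpha_t$. If $f$ runs through smooth monotone functions of $h$ approximating $1_A$, then $P_t|\nabla f|(x)\to\iota_t$. This proves the optimality of (ii)--(iv), and hence that of (i) for $p=\infty$.
\end{proof}

\begin{Rem}
Since $\partial_r\rho_r(t)=\exp\int_0^t\Psi'(\rho_r(s))\,ds$, differentiating $\E[f(\rho_r(t))]$ at $r=0$ shows that
\[
\kappa_t=\E\Big[\exp\Big(\int_0^t\Psi'(\rho_0(s))\,ds\Big)\ \Big|\ \rho_0(t)=0\Big].
\]
By \eqref{eq:Psi}, $\kappa_t=\e^{-Kt}$ if $K=0$ or $N=\infty$, and $\kappa_t<\e^{-Kt}$ in all other cases. For $K>0$ and $N<\infty$, the first nonconstant eigenfunction $s_{\bar K}(r/2)$ of $\cA$ gives $\kappa_t\sim\frac{N+1}N\e^{-NKt/(N-1)}$ as $t\to\infty$. For $K=-2$ and $N=3$, the transition density of $\rho/2$ from $u$ to $v$ is $(4\pi t)^{-1/2}\e^{-t-(u-v)^2/(4t)}\cosh v/\cosh u$. This gives the value of $\kappa_t$ stated in the introduction.
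\end{Rem}

\section{General nondecreasing costs}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{th:all} \textup{(i)}]
Put $x_1=x$, $x_2=y$ and $r=d(x,y)$. Let $f_1,f_2$ be bounded and continuous with $f_1(z)+f_2(z')\le c(d(z,z'))$. Let $f_i^*(u)$ be the $\Phi(u)$-quantile of $f_i$ under $\mu^{x_i}_t$. The set $\{f_i\ge f_i^*(u_i)\}$ has $\mu^{x_i}_t$-measure at least $\Phi(-u_i)$. Since $\rho_r(t)$ is normal with mean $r$ and variance $8t$, Theorem~\ref{th:sets} bounds the distance between these two sets by $(r+\sqrt{2t}(u_1+u_2))_+$. Therefore
\[
f_1^*(u_1)+f_2^*(u_2)\le c\big((r+\sqrt{2t}(u_1+u_2))_+\big).
\]
Any coupling $(X,Y)$ of the Euclidean heat distributions satisfies $|X-Y|\ge(r+\sqrt{2t}(\xi_1+\xi_2))_+$ for some standard normal variables $\xi_1,\xi_2$, by projection onto a line through $\tilde x$ and $\tilde y$. Hence $P_tf_1(x)+P_tf_2(y)=\E[f_1^*(\xi_1)+f_2^*(\xi_2)]\le\E[c(|X-Y|)]$. The Kantorovich duality concludes the proof.
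\end{proof}

We turn to (ii). Put $n=N-1$ and rescale so that $K=\pm n$. For an $n$-dimensional space $\Sigma$, let $M_\Sigma$ be the warped product
\[
dh^2+c_{\pm1}(h)^2g_\Sigma ,\qquad|h|<\bar R/2,
\]
completed by its poles if $K>0$. The spaceform corresponds to $\Sigma=\mathbb S^n$ or $\Sigma=\mathbb H^n$. The competitor is $\Sigma_\theta$, where $0<\theta<1$. For $K>0$ this is the sphere of radius $\theta$. For $K<0$ it is the cone $ds^2+\theta^2\sinh^2s\,g_{\mathbb S^{n-1}}$.

Take $x=(1,\sigma_0)$ and $y=(-1,\sigma_0)$, where $\sigma_0$ is a regular point of $\Sigma$. The diffusion started at $x$ is a skew product. Its height is $H=\rho_2/2$. Its $\Sigma$-component is an independent diffusion generated by $\Delta_\Sigma$, evaluated at the time $\int_0^tc_{\pm1}(H(u))^{-2}du$. The measure $\mu^x_t-\mu^y_t$ is odd in $h$, and on $\{h>0\}$ it is the law of the diffusion killed at $h=0$. Write it there as $f_\sigma(h)\,dh\,d\sigma$ with $f_\sigma\ge0$, and extend $f_\sigma$ by zero to $\R$.

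Let $J\subset(0,\infty)$ be a compact interval. A \emph{$J$-pair} is a pair $I=(I_1,I_2)$ of compact intervals with $I_1+I_2\subset2J$. Let $\Lambda_I$ be the odd function that equals $1_{I_1}+1_{I_2}-1$ on $(0,\infty)$, and put $\cE_I(f)=\int_0^\infty\Lambda_If\,dh$.

\begin{Lem}\label{lem:red}
Theorem~\ref{th:all} \textup{(ii)} holds if there are $t$, $J$ and $\theta$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] On the spaceform, $\cE_I(f_\sigma)\le0$ for every $\sigma$ and every $J$-pair $I$.
\item[\textup{(b)}] On $M_{\Sigma_\theta}$, for some $\sigma_0$ and some $J$-pair $I$, the set $\{\sigma:\cE_I(f_\sigma)>0\}$ has positive measure.
\end{itemize}
\end{Lem}

\begin{proof}
The function $c(s)=s+1_{\{s>0\}}+\operatorname{dist}(s,\R\setminus2J)$ is nondecreasing and lower semicontinuous. The function $\phi=h+1_{\{h>0\}}$ satisfies $\phi(z)-\phi(z')\le c(d(z,z'))$. Hence
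\[
\T_{c(d)}(\mu^x_t,\mu^y_t)\ge v:=\int\phi\,d(\mu^x_t-\mu^y_t),
\]
and $v$ does not depend on $\Sigma$. Away from the poles, $\phi(z)-\phi(z')=c(d(z,z'))$ holds exactly when $z=z'$, or when $z=(h,\sigma)$ and $z'=(-h',\sigma)$ with $h>0$, $h'\ge0$ and $h+h'\notin\operatorname{int}2J$. The off-diagonal part of a coupling concentrated on such pairs has marginals $(\mu^x_t-\mu^y_t)_\pm$. So the cost equals $v$ if and only if $f_\sigma(h)\,dh\,d\sigma$ can be coupled with itself on the closed set
\[
C=\{\sigma=\sigma',\ h+h'\notin\operatorname{int}2J\}.
\]

Assume (a), and let $A\times B$ be disjoint from $C$. For each $\sigma$, either one of the sections $A_\sigma,B_\sigma$ is empty, or their closed convex hulls form a $J$-pair. In both cases $\int_{A_\sigma}f_\sigma+\int_{B_\sigma}f_\sigma\le\int f_\sigma$. By \eqref{eq:Str} the required coupling exists, so the cost on the spaceform is $v$. Under (b), every coupling that preserves $\sigma$ charges $\{h\in\operatorname{int}I_1,\ h'\in\operatorname{int}I_2\}$, which is disjoint from $C$. So the cost on $M_{\Sigma_\theta}$ exceeds $v$.

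Transportation costs converge along increasing sequences of continuous costs \cite[Lemma 5.1]{KS}. Hence the strict inequality persists for the bounded Lipschitz cost $\min\{c(s),ks,k\}$ with $k$ large.

It remains to remove the singularities. Near a pole of $M_{\Sigma_\theta}$ if $K>0$, or near the vertex of $\Sigma_\theta$ if $K<0$, the metric is rotationally symmetric with warping function $\theta s_{\pm1}(s)$. Replace it by $\min\{\theta s_{\pm1}(s),s_{\pm1}(s-\ep)\}$ for $s\ge\ep$, and round off the corner so that the resulting function $\psi$ satisfies $\psi''\pm\psi\le0$. Integration gives $\psi'^2\pm\psi^2\le1$. These two inequalities say that the sectional curvature is at least $\pm1$. For $K<0$ this bound passes from $\Sigma$ to $M_\Sigma$. The smooth manifolds so obtained agree with $M_{\Sigma_\theta}$ outside shrinking neighborhoods of the singular set, which the diffusion does not hit. As $\ep\to0$, the heat distributions therefore converge in total variation and the distances converge locally uniformly, while $d(x,y)=2$ throughout. So the strict inequality persists for small $\ep$.
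\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all} \textup{(ii)} for $K>0$]
We take $t$ large. Put $\lambda_\gamma=\gamma(\gamma+n)$ and $b_\gamma(h)=\sin h\cos^{n+\gamma}h$ on $[0,\pi/2]$. Let $Y(\sigma)$ be the cosine of the angle between $\sigma$ and $\sigma_0$. On the sphere, the expansion in spherical harmonics gives
\begin{equation}\label{eq:exp}
f_\sigma=C_0\e^{-\lambda_1t}b_0+C_1Y(\sigma)\e^{-\lambda_2t}b_1+O(\e^{-\lambda_3t})
\quad\text{in }C^1[0,\pi/2],
\end{equation}
uniformly in $\sigma$, with $C_0>0$.

\emph{Step 1: an interval that annihilates the first two terms.}
The function $u^{1+1/N}-(u-\frac12)^{1+1/N}$ exceeds $\frac12$ at $u=1$. It is less than $\frac12$ at $u=\frac58$, because $(5/8)^q-(1/8)^q$ is strictly decreasing for $q\ge1$. Choose $u\in(\frac58,1)$ at which it equals $\frac12$. Define $p_1<p_2$ by $\cos^Np_1=u$ and $\cos^Np_2=u-\frac12$. For the pair $I^0=([p_1,p_2],[p_1,p_2])$ we then have
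\begin{equation}\label{eq:ann}
\cE_{I^0}(b_0)=\cE_{I^0}(b_1)=0,\qquad\cE_{I^0}(b_{3/2})<0 .
\end{equation}
To see the last inequality, subtract from $\cos^{3/2}h$ the affine function of $\cos h$ that agrees with it at $p_1$ and $p_2$. By strict convexity the difference has the sign of $-\Lambda_{I^0}$. Furthermore, $\frac12\le(1-1/N)^{N/2}<\e^{-1/2}<\frac58$ implies
\begin{equation}\label{eq:cot}
\cot^2p_1>n>\cot^2p_2 .
\end{equation}

\emph{Step 2: reduction to the symmetric pair.}
For a function $f$ put $R_p(s)=\int_0^s(f(p+s')-f(p-s'))\,ds'$. We claim that, for $f=b_0$, we have $R_{p_1}>0>R_{p_2}$ on $(0,\infty)$. For $0<s<\min\{p,\pi/2-p\}$,
\[
\log\frac{b_0(p+s)}{b_0(p-s)}=2\sum_{j\text{ odd}}\frac{\tan^js}j\,(\cot^jp-n\tan^jp).
\]
For larger $s$, we have $R_p'\ge0$ if $p<\pi/4$ and $R_p'\le0$ otherwise. By \eqref{eq:cot}, $p_1<\pi/4$ and all coefficients are positive for $p=p_1$. This proves the claim for $p_1$. For $p=p_2$ the first coefficient is negative. If $p_2\ge\pi/4$, all of them are negative, and the claim follows. If $p_2<\pi/4$, the coefficients change sign once. Then $R_{p_2}$ first decreases and afterwards increases to $\int_{p_2}^{\pi/2}b_0-\int_0^{p_2}b_0$, which is negative by \eqref{eq:ann}. The claim is proved.

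Since also $R''_{p_i}(0)=2b_0'(p_i)\ne0$, the inequalities $R_{p_1}\ge0\ge R_{p_2}$ survive small changes of $p_2$ and $C^1[0,\pi/2]$-small changes of $f$. Put
\[
J=[p_1,p_2'],\qquad p_2'=p_2-\eta,\qquad\eta=\e^{-(\lambda_{11/4}-\lambda_1)t}.
\]
Any $J$-pair $I$ can be enlarged to one of the form $([p_1+s_1,p_2'+s_2],[p_1-s_1,p_2'-s_2])$. By \eqref{eq:exp}, for large $t$ we have on the sphere, with $R$ formed from $f_\sigma$,
\[
\cE_I(f_\sigma)\le\cE_{(J,J)}(f_\sigma)+R_{p_2'}(|s_2|)-R_{p_1}(|s_1|)\le\cE_{(J,J)}(f_\sigma).
\]
By \eqref{eq:exp} and \eqref{eq:ann}, uniformly in $\sigma$,
\begin{equation}\label{eq:neg}
\cE_{(J,J)}(f_\sigma)=-\big(2C_0b_0(p_2)+o(1)\big)\e^{-\lambda_{11/4}t}.
\end{equation}
Thus (a) holds for large $t$.

\emph{Step 3: the competitor.}
Choose $\theta$ with $n/\theta^2=\frac32(n+\frac12)$. On $M_{\Sigma_\theta}$, separation of variables shows that the eigenfunctions of the form $u(h)Y$ are $\cos^{3/2}h\,q_j(\sin h)Y$. Here $q_j$ is a Gegenbauer polynomial of degree $j$, and the eigenvalue is $\lambda_{j+3/2}$. The lowest one that is odd in $h$ is $\sin h\cos^{3/2}h\,Y$. With $\Lambda=\Lambda_{(J,J)}$ we obtain
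\[
P_t(\Lambda(h)Y)(x)=\big(C\,\cE_{I^0}(b_{3/2})+o(1)\big)\e^{-\lambda_{5/2}t},\qquad C>0 .
\]
The quantity $P_t(\Lambda(h))(x)=\E[\Lambda(H(t))]$ is the same as on the sphere, so it is $O(\e^{-\lambda_{11/4}t})$ by \eqref{eq:neg}. By \eqref{eq:ann}, for large $t$,
\[
\int(1-Y(\sigma))\,\cE_{(J,J)}(f_\sigma)\,d\sigma=P_t\big(\Lambda(h)(1-Y)\big)(x)>0 .
\]
Since $1-Y\ge0$, (b) follows.
\end{proof}

For $K<0$ we use the following facts from \cite{DM}. Let $p^{(k)}_\tau(z)$ be the heat kernel of $\mathbb H^k$ as a function of $z=\cosh d$, and let $\bar p^{(k)}_\tau=\e^{(k-1)^2\tau/4}p^{(k)}_\tau$. Then
\begin{gather}
\bar p^{(k+2)}_\tau=-\frac1{2\pi}\partial_z\bar p^{(k)}_\tau,\qquad
\bar p^{(k)}_\tau(z)=\sqrt2\int_0^\infty\bar p^{(k+1)}_\tau(z+u)\frac{du}{\sqrt u},\label{eq:rec}\\
\bar p^{(k)}_\tau(\cosh d)\asymp\tau^{-k/2}\e^{-d^2/(4\tau)-(k-1)d/2}(1+d+\tau)^{(k-3)/2}(1+d).\label{eq:DM}
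\end{gather}

\begin{proof}[Proof of Theorem~\ref{th:all} \textup{(ii)} for $K<0$]
\emph{Step 1: a critical interval on the spaceform.}
On $\mathbb H^N$, $f_\sigma$ depends only on $s=d(\sigma_0,\sigma)$. Denoting it by $f_s$, we have
\[
f_s(h)=\cosh^nh\,\big(p^{(N)}_t(z_-)-p^{(N)}_t(z_+)\big)
=C_t\cosh^nh\int_{z_-}^{z_+}p^{(N+2)}_t(z)\,dz,
\]
where $z_\pm=\cosh h\cosh1\cosh s\pm\sinh h\sinh1$. Let $\bar f_s$ be the probability measure proportional to $f_s\,dh$. We draw two conclusions from \eqref{eq:DM}.

First, fix $s$ and let $t\to0$. Then $\bar f_s$ concentrates at the minimum point $h_s$ of $z_-$, given by $\tanh h_s=\tanh1/\cosh s$. Second, fix $t$ and let $s\to\infty$. On $[z_-,z_+]$ we have $\operatorname{arcosh}z=s+\log(\cosh h\cosh1)+O(\e^{-s})$. Hence $f_s(h)\asymp C(s)(\cosh h)^{-s/(2t)}$ locally uniformly in $h>0$. So the $\bar f_s$-measure of each compact subset of $(0,\infty)$ tends to $0$.

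Put $J_l=[h_1-l,h_1+l]$ and choose $l_0>0$ with $J_{3l_0}\subset(0,h_0)$. By the above, we can fix a small $t$ and then a large $s_1>1$ such that
\[
\bar f_1(J_{l_0})>\tfrac12,\qquad\bar f_s(J_{3l_0})<\tfrac12\quad\text{for $s=0$ and for }s\ge s_1 .
\]
A pair of disjoint intervals always satisfies $\cE_I\le0$. If the two intervals of a $J_l$-pair meet, both lie in $J_{3l}$. Thus $\cE_I(f_s)<0$ for such pairs when $l\le l_0$ and either $s=0$ or $s\ge s_1$.

The maximum of $\cE_I(f_s)$ over $s\in[0,s_1]$ and over intersecting $J_l$-pairs is continuous in $l$. It is negative at $l=0$ and positive at $l=l_0$. Let $J=J_l$ for an $l$ at which it vanishes. Then (a) holds. Moreover, there are a $J$-pair $I$ and $s_*>0$ such that the function $k(\cosh s):=\cE_I(f_s)$ satisfies, with $z_*=\cosh s_*$,
\begin{equation}\label{eq:k}
k\le0,\qquad k(z_*)=k'(z_*)=0,\qquad k(z)<0\text{ for large }z .
\end{equation}

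\emph{Step 2: the competitor.}
Let $\varpi$ be the finite signed measure on $(0,t]$ defined by
\[
\varpi(d\tau)=\E\Big[\Lambda_I(H(t))\,;\int_0^t\cosh^{-2}H(u)\,du\in d\tau\Big].
\]
If $p^\Sigma$ is the heat kernel of $\Sigma$, the skew product representation gives
\begin{equation}\label{eq:skew}
\cE_I(f_\sigma)=\int p^\Sigma_\tau(\sigma_0,\sigma)\,\varpi(d\tau)\qquad(\sigma\ne\sigma_0).
\end{equation}
In particular $k=\int p^{(n)}_\tau\,\varpi(d\tau)$ on $(1,\infty)$.

Choose $\theta$ with $(n-1)/\theta^2=\frac32(n-\frac12)$; this is where $N\ge3$ is needed. From now on $s$ is the distance from the vertex of $\Sigma_\theta$. Place $\sigma_0$ at $s=\delta<s_*/2$, and let $Y$ be the cosine of the angle in $\mathbb S^{n-1}$ from the direction of $\sigma_0$. Put $L_j=\partial_s^2+(j-1)\coth s\,\partial_s$, the radial Laplacian of $\mathbb H^j$. A direct computation on $\Sigma_\theta$ gives, for $u=u(s)$,
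\[
\Delta u=L_nu,\qquad
\Delta\big(u\,Y\sinh^{3/2}s\big)=\Big(L_{n+3}u+\frac{6n+3}4u\Big)Y\sinh^{3/2}s .
\]
Write $[\phi]_j$ for the mean of $\phi(\cosh d)$ between two concentric spheres of radii $\delta$ and $s_*$ in $\mathbb H^j$. By separation of variables, the means of $p^{\Sigma_\theta}_\tau(\sigma_0,\cdot)$ and of $Yp^{\Sigma_\theta}_\tau(\sigma_0,\cdot)$ over $\{s=s_*\}$ are
\[
C[p^{(n)}_\tau]_n\qquad\text{and}\qquad C'\sinh^{3/2}\!\delta\;\e^{(6n+3)\tau/4}[p^{(n+3)}_\tau]_{n+3},
\]
where $C,C'>0$ do not depend on $\tau$ or $\delta$. We integrate both against $\varpi$ and let $\delta\to0$; the interchanges below are justified by \eqref{eq:DM}. The first integral is $C[k]_n$, which is $O(\delta^2)$ by \eqref{eq:k}. The second, divided by $C'\delta^{3/2}$, tends to
\begin{align*}
\int\e^{(6n+3)\tau/4}p^{(n+3)}_\tau(z_*)\,\varpi(d\tau)
&=\frac{\sqrt2}{4\pi^2}\int_0^\infty k''(z_*+u)\,u^{-1/2}du\\
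&=\frac{3\sqrt2}{16\pi^2}\int_0^\infty k(z_*+u)\,u^{-5/2}du<0 .
\end{align*}
Here we used \eqref{eq:rec}, two integrations by parts, and \eqref{eq:k}. By \eqref{eq:skew}, the mean of $(1-Y)\cE_I(f_\sigma)$ over $\{s=s_*\}$ is therefore positive for small $\delta$. Hence $\cE_I(f_\sigma)>0$ at some point, and by continuity on an open set. This is (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{On Harnack inequalities and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 705--727.
\bibitem{BL} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.
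\bibitem{BGGK} F.~Bolley, I.~Gentil, A.~Guillin and K.~Kuwada, \emph{Equivalence between dimensional contractions in Wasserstein distance and the curvature-dimension condition}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 845--880.
\bibitem{Bo} C.~Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 663--666.
\bibitem{Cr} M.~Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.
\bibitem{DM} E.~B.~Davies and N.~Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. (3) \textbf{57} (1988), 182--208.
\bibitem{Eh} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. \textbf{53} (1983), 281--301.
\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. \textbf{201} (2015), 993--1071.
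\bibitem{Ke} W.~S.~Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.
\bibitem{Ko} R.~Koirala, \emph{Sharp Gaussian isoperimetry along a Ricci flow}, arXiv:2605.21193.
\bibitem{Ku1} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.
\bibitem{Ku2} K.~Kuwada, \emph{A probabilistic approach to the maximal diameter theorem}, Math. Nachr. \textbf{286} (2013), 374--378.
\bibitem{Ku3} K.~Kuwada, \emph{Space-time Wasserstein controls and Bakry--Ledoux type gradient estimates}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 127--161.
\bibitem{KS} K.~Kuwada and K.-T.~Sturm, \emph{Monotonicity of time-dependent transportation costs and coupling by reflection}, Potential Anal. \textbf{39} (2013), 231--263. Numbering follows arXiv:1204.3232.
\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.
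\bibitem{Vi} C.~Villani, \emph{Topics in Optimal Transportation}, Amer. Math. Soc., 2003.
\bibitem{Wa} F.-Y.~Wang, \emph{Equivalent semigroup properties for curvature-dimension condition}, Bull. Sci. Math. \textbf{135} (2011), 803--815.
\end{thebibliography}

\end{document}
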